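\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[left=2cm,right=2cm,top=3.5cm,bottom=3.5cm]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}

\newcommand{\vr}{\varrho}
\newcommand{\vc}[1]{{\bf #1}}
\newcommand{\vu}{\vc{u}}
\newcommand{\vU}{\vc{U}}
\newcommand{\vw}{\vc{w}}
\newcommand{\bfphi}{\boldsymbol{\varphi}}
\newcommand{\Ov}[1]{\overline{#1}}
\newcommand{\Div}{{\rm div}_x}
\newcommand{\Grad}{\nabla_x}
\newcommand{\dx}{\,{\rm d}x}
\newcommand{\dt}{\,{\rm d}t}
\newcommand{\intO}[1]{\int_\Omega #1 \dx}
\newcommand{\intQ}[1]{\int_0^\tau \!\! \int_\Omega #1 \dx \dt}
\newcommand{\ep}{\varepsilon}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Step}[1]{\medskip\noindent$\bullet$ {\bf Step #1}\par\nopagebreak}

\title{On weak--strong uniqueness for the compressible Navier--Stokes system without structural restrictions on the pressure}
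\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove the weak--strong uniqueness principle for the barotropic Navier--Stokes system with any continuous pressure law that is bounded from below and Lipschitz near the densities attained by the strong solution. Neither monotonicity nor any growth condition is required. The pressure may blow up at a finite density at an arbitrary rate, and the strong solution may contain vacuum.
\end{abstract}

\section{Introduction}

Let $\Omega \subset R^N$, $N \geq 1$, be a bounded Lipschitz domain. We study the density $\vr$ and the velocity $\vu$ of a barotropic viscous fluid governed by
\begin{equation} \label{M1}
\partial_t \vr + \Div (\vr \vu) = 0,
\end{equation}
\begin{equation} \label{M2}
\partial_t (\vr \vu) + \Div (\vr \vu \otimes \vu) + \Grad p(\vr) = \Div \mathbb{S}(\Grad \vu),
\end{equation}
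\begin{equation} \label{M3}
\mathbb{S}(\Grad \vu) = \mu \left( \Grad \vu + \Grad^t \vu - \frac{2}{N} \Div \vu \, \mathbb{I} \right) + \lambda \Div \vu \, \mathbb{I}, \quad \mu > 0, \ \lambda \geq 0,
\end{equation}
\begin{equation} \label{M4}
\vu|_{\partial \Omega} = 0.
\end{equation}
If $N = 1$ we require $\lambda > 0$, since otherwise $\mathbb{S} \equiv 0$. We also allow $\Omega$ to be a flat torus, in which case all boundary conditions are void. The pressure satisfies
\begin{equation} \label{M5}
p \in C[0, \Ov{\vr}), \quad \inf p > - \infty, \quad \mbox{where} \ 0 < \Ov{\vr} \leq \infty.
\end{equation}
Its potential is $P(\vr) = \vr \int_{\vr_*}^\vr p(z) z^{-2} \,{\rm d}z$, $P(0) = -p(0)$, with a fixed $\vr_* \in (0, \Ov{\vr})$.

Global weak solutions for $p = a \vr^\gamma$ were constructed by Lions \cite{Li} and by Feireisl, Novotn\'y and Petzeltov\'a \cite{FNP}. Non--monotone laws were treated by Feireisl \cite{F02} and by Bresch and Jabin \cite{BJ}. For hard--sphere laws, where $\Ov{\vr} < \infty$, see \cite{FLM}, \cite{FZ}.

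Weak--strong uniqueness was proved by Germain \cite{Ge} for weak solutions with additional regularity, and in the finite energy class in \cite{FJN}, \cite{FNS}, for increasing pressures of power growth. Feireisl \cite{F18} admitted $p = a \vr^\gamma + q$ with $q \in C^\infty_c(0, \infty)$. Chaudhuri \cite{Ch} extended this to globally Lipschitz perturbations $q$ of an increasing law if $\gamma \geq 2$, and to smaller $\gamma$ if $q$ grows at most like $\vr^{\gamma/2}$. Increasing hard--sphere laws with a strong singularity were handled on the torus by Feireisl, Lu and Novotn\'y \cite{FLN}. Their compactly supported perturbations are covered in \cite{Ch} if $p$ blows up at least like $(\Ov{\vr} - \vr)^{-3}$. Feireisl and Novotn\'y \cite{FN} allowed vacuum in the strong solution for $p = a \vr^\gamma$, $1 < \gamma \leq 2$.

All these results restrict the pressure at large densities, although the strong solution never reaches them. The main obstacle is the term $p(\vr) \Div \vU$ in the relative energy inequality, where $\vU$ is the strong velocity. The energy controls this term only if
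\begin{equation} \label{M6}
|p(\vr)| \leq c \, (1 + \vr + |P(\vr)|).
\end{equation}
For hard--sphere laws (\ref{M6}) fails, and \cite{FLN} uses an additional estimate of the pressure, which relies on the boundedness of $\vr$ and on the strength of the singularity.

Our aim is to remove these restrictions altogether. The result applies to every locally Lipschitz $p$ satisfying (\ref{M5}). Examples are the laws of \cite{BJ}, the laws $\vr^\gamma (2 + \sin \vr)$, $\gamma \geq 1$, and $\exp(\vr)$, and the van der Waals isotherms $\vr/(\Ov{\vr} - \vr) - a \vr^2$.

The new ingredient is a pressure estimate that needs nothing more than $\vr \in L^1$. Its test functions come from a Monge--Amp\`ere equation in space--time, as in Serre's compensated integrability \cite{Se}. We modify the construction so that their spatial gradient is bounded, which makes the viscous stress harmless. A related idea, based on barycentric transport, is used by Hong, Peng and Zhu \cite{HPZ} in the existence theory for the isentropic system. The local estimate we obtain is akin to Allard's strong constancy lemma \cite{Al}. From \cite{F18} we take the device of removing a bounded part of the pressure by renormalization.

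\section{Dissipative weak solutions, main results}

Let $0 \leq \vr_0 < \Ov{\vr}$ a.e., and let $\vr_0$, $\vr_0 |\vu_0|^2$, $P(\vr_0) \in L^1(\Omega)$. Below, values at $t = 0$ refer to these data. A pair $[\vr, \vu]$ such that $0 \leq \vr < \Ov{\vr}$ a.e. and
\[
\vr, \ \vr |\vu|^2, \ P(\vr) \in L^\infty(0,T; L^1(\Omega)), \quad p(\vr) \in L^1((0,T) \times \Omega), \quad \vu \in L^2(0,T; W^{1,2}_0(\Omega; R^N))
\]
is called a \emph{dissipative weak solution} if the following holds for all $\tau \in (0,T)$ outside a null set:
\begin{itemize}
\item for any $\varphi \in C^1([0,T] \times \Ov{\Omega})$,
\begin{equation} \label{D1}
\left[ \intO{ \vr \varphi } \right]_{t=0}^{t=\tau} = \intQ{ \left[ \vr \partial_t \varphi + \vr \vu \cdot \Grad \varphi \right] };
\end{equation}
\item for any $\bfphi \in C^1_c([0,T] \times \Omega; R^N)$,
\begin{equation} \label{D2}
\left[ \intO{ \vr \vu \cdot \bfphi } \right]_{t=0}^{t=\tau} = \intQ{ \left[ \vr \vu \cdot \partial_t \bfphi + \big( \vr \vu \otimes \vu + p(\vr) \mathbb{I} - \mathbb{S}(\Grad \vu) \big) : \Grad \bfphi \right] };
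\end{equation}
\item for any $\varphi \in C^1([0,T] \times \Ov{\Omega})$ and any $b \in C^1[0,\infty)$ with $b' \in C_c[0,\infty)$,
\begin{equation} \label{D3}
\left[ \intO{ b(\vr) \varphi } \right]_{t=0}^{t=\tau} = \intQ{ \left[ b(\vr) (\partial_t \varphi + \vu \cdot \Grad \varphi) + (b(\vr) - \vr b'(\vr)) \varphi \, \Div \vu \right] };
\end{equation}
\item the energy does not increase:
\begin{equation} \label{D4}
\left[ \intO{ \left( \frac12 \vr |\vu|^2 + P(\vr) \right) } \right]_{t=0}^{t=\tau} + \intQ{ \mathbb{S}(\Grad \vu) : \Grad \vu } \leq 0.
\end{equation}
\end{itemize}

By a \emph{strong solution} we mean a pair $[r, \vU]$, continuous in $[0,T] \times \Ov{\Omega}$, that solves (\ref{M1}), (\ref{M2}) in the sense of distributions and satisfies $0 \leq r < \Ov{\vr}$, $\vU|_{\partial \Omega} = 0$,
\begin{equation} \label{D5}
\Grad \vU \in L^\infty((0,T) \times \Omega), \quad \| \partial_t \vU \|_{L^\infty(\Omega)} + \| \Grad r \|_{L^\infty(\Omega)} \in L^2(0,T).
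\end{equation}
On the torus we also require $r \not\equiv 0$. This class contains the classical solutions considered in \cite{Ch}, \cite{F18}, as well as the local solutions with vacuum built on bounded domains in \cite{CK}.

\begin{Theorem} \label{T1}
Let $\Omega$ be a bounded Lipschitz domain or a flat torus, and let $p$ satisfy (\ref{M5}). Let $[r, \vU]$ be a strong solution on $[0,T]$, and suppose that $p$ is Lipschitz on a neighbourhood, in $[0, \Ov{\vr})$, of the range of $r$. Let $[\vr, \vu]$ be a dissipative weak solution with
\[
\vr_0 = r(0, \cdot), \quad \vr_0 \vu_0 = (r \vU)(0, \cdot).
\]

Then
\[
\vr = r, \quad \vu = \vU \quad \mbox{a.e. in} \ (0,T) \times \Omega.
\]
\end{Theorem}

This is the case $\mathcal{D}(0) = 0$ of the following stability estimate.

\begin{Theorem} \label{T2}
Let $\Omega$, $p$, $[r, \vU]$ be as in Theorem \ref{T1}. Fix $M \in (\max r, \Ov{\vr})$ and set
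\[
\mathcal{D}(t) = \intO{ \Big[ \vr |\vu - \vU|^2 + \min \{ |\vr - r|, |\vr - r|^2 \} + 1_{\{ \vr > M \}} |P(\vr)| \Big](t, \cdot) }.
\]

Then there are $\delta_0, C > 0$ such that every dissipative weak solution with $\mathcal{D}(0) \leq \delta_0$ satisfies
\[
\mathop{\rm ess\,sup}_{t \in (0,T)} \mathcal{D}(t) + \int_0^T \| \vu - \vU \|^2_{W^{1,2}(\Omega)} \dt + \int_0^T \!\! \int_{\{ \vr > M \}} |p(\vr)| \dx \dt \leq C \, \mathcal{D}(0).
\]
\end{Theorem}

Theorem \ref{T2} is proved in Sections \ref{R}--\ref{W}.

\section{Relative energy} \label{R}

Here and in Section \ref{W}, the constants $c$ may depend on $\Omega$, $T$, $\mu$, $\lambda$, $p$, $M$ and $[r, \vU]$, but not on the weak solution. We write
\[
\vw = \vu - \vU, \quad \dot{\vU} = \partial_t \vU + \vU \cdot \Grad \vU, \quad k(t) = 1 + \| \dot{\vU}(t) \|_{L^\infty(\Omega)} + \| \Grad r(t) \|_{L^\infty(\Omega)},
\]
so that $k \in L^2(0,T)$. Adding a constant to $p$ changes $P$ by an affine function and affects neither (\ref{D1}--\ref{D4}) nor the validity of Theorem \ref{T2}. Thus we may suppose $p \geq 0$.

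Take a continuous $\chi$, $0 \leq \chi \leq 1$, equal to $0$ on $[0,M]$ and to $1$ on $[M_1, \infty)$ for some $M_1 \in (M, \Ov{\vr})$. Put
\[
h = \chi p, \quad q = (1 - \chi) p, \quad H(\vr) = \vr \int_0^\vr \frac{h(z)}{z^2} \,{\rm d}z, \quad Q(\vr) = \vr \int_{\vr_*}^\vr \frac{q(z)}{z^2} \,{\rm d}z.
\]
Then $h, H \geq 0$ vanish on $[0,M]$, $q$ extends by zero to a function in $C_c[0,\infty)$, and $P - H - Q$ is linear. Next, fix a convex $\Psi \in C^2[0,\infty)$ that equals $\vr^2/2$ on $[0,M]$ and is affine for large $\vr$. The function $\psi(\vr) = \vr \Psi'(\vr) - \Psi(\vr)$ is bounded, Lipschitz, and equal to $\vr^2/2$ on $[0,M]$. The \emph{relative energy} we use is
\[
\E = \intO{ e }, \quad e = \frac12 \vr |\vw|^2 + \left( \Psi(\vr) - r \vr + \frac12 r^2 \right) + H(\vr).
\]
The expression in parentheses equals $\frac12 (\vr - r)^2$ for $\vr \leq M$ and is comparable with $\vr$ for $\vr > M$. Hence it is comparable with $\min \{ |\vr - r|, |\vr - r|^2 \}$. As $|P - H| \leq c(1 + \vr)$, we have $c^{-1} \mathcal{D} \leq \E \leq c \mathcal{D}$.

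Fix $M_0 \in (\max r, M)$. Distinguishing the cases $\vr \leq M_0$ and $\vr > M_0$, we find
\begin{equation} \label{R1}
\begin{gathered}
1_{\{ \vr > M_0 \}} (1 + \vr) (1 + |\vu|^2) \leq c e, \qquad \vr (1 + |\vu|^2) \leq c (1 + e), \\
|\vr - r| + \vr |\vw| \leq c (\sqrt{e} + e), \qquad |\vr - r| \, |\vw| \leq c (\sqrt{e} \, |\vw| + e), \\
|q(\vr) - q(r)| + |\psi(\vr) - \psi(r)| \leq c \min \{ 1, \sqrt{e} \}, \qquad \left| \psi(\vr) - r \vr + \tfrac12 r^2 \right| \leq c e.
\end{gathered}
\end{equation}
The bound on $q$ is the only place where the Lipschitz continuity of $p$ is used.

\Step{1}

Let $Q_l$ be defined as $Q$, with $q$ replaced by $q_l(z) = q(\max\{ z, 1/l \})$. Then $Q_l \in C^1[0,\infty)$ is linear for large $\vr$, $\vr Q_l' - Q_l = q_l$, and $q_l \to q$, $Q_l \to Q$ uniformly as $l \to \infty$. Therefore (\ref{D1}), (\ref{D3}) with $\varphi = 1$ give $[\intO{Q(\vr)}]_{t=0}^{t=\tau} = - \intQ{ q(\vr) \Div \vu }$, and (\ref{D4}) becomes
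\begin{equation} \label{R2}
\left[ \intO{ \left( \frac12 \vr |\vu|^2 + H(\vr) \right) } \right]_{t=0}^{t=\tau} + \intQ{ \mathbb{S}(\Grad \vu) : \Grad \vu } \leq \intQ{ q(\vr) \Div \vu }.
\end{equation}

\Step{2}

By (\ref{D5}), we may use $r$, $|\vU|^2$ and $\vU \cdot \bfphi$, with $\bfphi$ smooth, as test functions in (\ref{D1}), and $\vU$ in (\ref{D2}). Indeed, extend the former functions across $\partial \Omega$ and cut off the latter near $\partial \Omega$, using $|\vU| \leq c \, {\rm dist}(x, \partial \Omega)$. Then mollify in $x$ and in $t$. Dominated convergence applies because $\vr, \vr \vu \in L^\infty(0,T; L^1(\Omega))$ and the fluxes in (\ref{D2}) are integrable. Moreover, since $p(r) = q(r)$,
\begin{equation} \label{R3}
\intO{ \left[ r \dot{\vU} \cdot \bfphi + \mathbb{S}(\Grad \vU) : \Grad \bfphi - q(r) \Div \bfphi \right] } = 0 \quad \mbox{for a.a.} \ t \ \mbox{and all} \ \bfphi \in W^{1,2}_0(\Omega; R^N).
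\end{equation}
We combine (\ref{R2}) with (\ref{D1}) for $\varphi = \frac12 |\vU|^2$, (\ref{D2}) for $\bfphi = - \vU$, and (\ref{R3}) for $\bfphi = \vw$. As in \cite{FJN}, this yields
\begin{equation} \label{R4}
\begin{split}
&\left[ \intO{ \left( \frac12 \vr |\vw|^2 + H(\vr) \right) } \right]_{t=0}^{t=\tau} + \intQ{ \mathbb{S}(\Grad \vw) : \Grad \vw } \\
&\leq \intQ{ \left[ (q(\vr) - q(r)) \Div \vw - (\vr - r) \dot{\vU} \cdot \vw - \vr \vw \cdot (\vw \cdot \Grad \vU) - h(\vr) \Div \vU \right] }.
\end{split}
\end{equation}

\Step{3}

By (\ref{D1}), (\ref{D3}) and the equation of continuity for $r$, the time derivatives of $\intO{\Psi(\vr)}$, $- \intO{r \vr}$ and $\frac12 \intO{r^2}$ are, respectively,
\[
- \intO{ \psi(\vr) \Div \vu }, \qquad \intO{ (r \vr \, \Div \vU - \vr \vw \cdot \Grad r) }, \qquad - \frac12 \intO{ r^2 \Div \vU }.
\]
Since $\intO{ r \vw \cdot \Grad r } = - \intO{ \psi(r) \Div \vw }$, we get
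\begin{equation} \label{R5}
\begin{split}
\left[ \intO{ \left( \Psi(\vr) - r \vr + \frac12 r^2 \right) } \right]_{t=0}^{t=\tau} = &- \intQ{ \left[ (\psi(\vr) - \psi(r)) \Div \vw + (\vr - r) \vw \cdot \Grad r \right] } \\
&- \intQ{ \left( \psi(\vr) - r \vr + \frac12 r^2 \right) \Div \vU }.
\end{split}
\end{equation}

\Step{4}

Introduce the continuous non--decreasing functions
\[
Z(\tau) = \E(0) + \int_0^\tau k^2 \E \dt, \quad W(\tau) = \int_0^\tau \| \vw \|^2_{W^{1,2}(\Omega)} \dt, \quad J(\tau) = \intQ{ h(\vr) },
\]
and $Y = Z + W + J$. Integration by parts shows $\| \Grad \vw \|^2_{L^2(\Omega)} \leq c \intO{ \mathbb{S}(\Grad \vw) : \Grad \vw }$. Adding (\ref{R4}) to (\ref{R5}), and using (\ref{R1}) and the Cauchy--Schwarz inequality, we obtain
\begin{equation} \label{R6}
\E(\tau) + \int_0^\tau \| \Grad \vw \|^2_{L^2(\Omega)} \dt \leq c \big( Z + \sqrt{ZW} + J \big)(\tau) \leq c Y(\tau) \quad \mbox{for a.a.} \ \tau.
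\end{equation}

If $\E(t)$ is small enough, then $\| \vw \|^2_{W^{1,2}(\Omega)} \leq c ( \| \Grad \vw \|^2_{L^2(\Omega)} + \E )$ at time $t$. Under the no--slip condition this is the Poincar\'e inequality. On the torus, conservation of mass provides $\vartheta > 0$ with $|\{ r(t, \cdot) \geq 2 \vartheta \}| \geq 2 \vartheta$ for all $t$. For small $\E(t)$ it follows that $|\{ \vr(t, \cdot) \geq \vartheta \}| \geq \vartheta$, so the kinetic energy and $\Grad \vw$ control the mean of $\vw$. Consequently, by (\ref{R6}) and Young's inequality, there is $\delta_1 > 0$ such that
\begin{equation} \label{R7}
Y(\tau) \leq c_1 \big( Z(\tau) + J(\tau) \big) \quad \mbox{for a.a.} \ \tau \ \mbox{with} \ Y(\tau) \leq \delta_1.
\end{equation}
It remains to estimate $J$.

\section{Pressure estimates} \label{P}

We write $n = N + 1$ and $z = (t,x)$. The open ball in space--time is denoted $B(z, \ell)$, and $B_R = B(0,R)$. Integrals without a differential are taken with respect to $\dx \dt$.

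We need the following result of Caffarelli, Nirenberg and Spruck \cite[Section 7]{CNS}, see also \cite[Chapter 17]{GT}. If $g \in C^\infty(\Ov{B}_R \times R^n)$ is positive and bounded, then the problem
\begin{equation} \label{P1}
\det \nabla^2_z V = g(z, \nabla_z V) \ \mbox{in} \ B_R, \quad V|_{\partial B_R} = 0,
\end{equation}
has a solution $V \in C^\infty(\Ov{B}_R)$ with positive definite Hessian. The convex subsolution required in \cite{CNS} is a large multiple of $|z|^2 - R^2$.

\begin{Lemma} \label{L1}
Let $\Lambda > 0$, $0 < \ep \leq 1$, and let $F \in C^\infty_c(R^n)$ satisfy $F \geq 0$, $\int F \leq 2 \ep^n \Lambda$.

Then there are smooth functions $\theta : B_2 \to R$, $\bfphi : B_2 \to R^N$ such that:
\begin{itemize}
\item[(i)] $|\theta| \leq c_n \ep \Lambda$ and $|\bfphi| \leq c_n \ep$, where $c_n$ depends only on $n$;
\item[(ii)] $\Grad \bfphi$ is symmetric, $0 \leq \Grad \bfphi \leq \mathbb{I}$, and $|\partial_t \bfphi|^2 = |\Grad \theta|^2 \leq \partial_t \theta$;
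\item[(iii)] at every point, $\Div \bfphi \geq \frac12$ or $\partial_t \theta \geq F$.
\end{itemize}
\end{Lemma}

\begin{proof}
It is enough to treat $\Lambda = 1$, provided the functions are constructed on $B_{R/4}$ for arbitrarily large $R$, with $c_n$ independent of $R$. Indeed, if $\tilde \theta$, $\tilde \bfphi$ correspond to $\Lambda^{-2} F(t/\Lambda, x)$, then $\theta = \Lambda \tilde \theta (\Lambda t, x)$ and $\bfphi = \tilde \bfphi (\Lambda t, x)$ correspond to $F$.

Let $\Lambda = 1$, and let $V$ solve (\ref{P1}) in the form
\[
\det \nabla^2_z V = F \circ \mathcal{T} + \frac{\ep^n}{|B_R|}, \quad \mbox{where} \ \mathcal{T}(t,x) = \big( t, x + \Grad V(t,x) \big).
\]
As $V$ is convex in $x$, the map $\mathcal{T}$ is injective. Its Jacobian is $\det (\mathbb{I} + \Grad^2 V) \geq 1$. Thus $\mathcal{T}$ is a diffeomorphism of $B_R$ onto its image, and
\[
|\nabla_z V (B_R)| = \int_{B_R} \det \nabla^2_z V \leq \int F + \ep^n \leq 3 \ep^n.
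\]
Let $v = - \min V$. If $|\xi| < v/(2R)$, then $V(z) - \xi \cdot z$ has an interior minimum, so $\xi \in \nabla_z V(B_R)$. Hence $|B_{v/(2R)}| \leq 3 \ep^n$. By convexity and $-v \leq V \leq 0$,
\begin{equation} \label{P2}
|\nabla_z V| \leq 2v/R \leq c_n \ep \quad \mbox{in} \ \Ov{B}_{R/2}.
\end{equation}

Take $R > 4 c_n$ and $(t,y) \in B_{R/4}$. By (\ref{P2}), the minimum of $x \mapsto V(t,x) + \frac12 |x - y|^2$ over $|x - y| \leq R/4$ is attained at an interior point, and there $\mathcal{T}(t,x) = (t,y)$. Therefore $B_{R/4} \subset \mathcal{T}(B_{R/2})$, and
\[
(\theta, \bfphi) = (\nabla_z V) \circ \mathcal{T}^{-1}
\]
is smooth in $B_{R/4}$ and satisfies (i). This field is the gradient of the Moreau envelope of $V$ in the variable $x$.

Let $\mathbb{H} = (\nabla^2_z V) \circ \mathcal{T}^{-1}$, let $\mathbb{H}_x$ be its spatial block, with eigenvalues $d_1, \dots, d_N > 0$, and let $\mathbb{P} = {\rm diag}(0, 1, \dots, 1)$. By the chain rule,
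\[
\mathbb{D} \equiv \nabla_z (\theta, \bfphi) = \mathbb{H} (\mathbb{I} + \mathbb{P} \mathbb{H})^{-1} = (\mathbb{H}^{-1} + \mathbb{P})^{-1}, \qquad \Grad \bfphi = \mathbb{H}_x (\mathbb{I} + \mathbb{H}_x)^{-1}.
\]
Thus $\mathbb{D}$ is symmetric and positive definite, and the eigenvalues of $\Grad \bfphi$ are $d_i/(1 + d_i) \in (0,1)$. In particular, $\partial_t \bfphi = \Grad \theta$, and $(\vc{e} \cdot \Grad \theta)^2 \leq \partial_t \theta \, (\vc{e} \cdot \Grad \bfphi \, \vc{e}) \leq \partial_t \theta$ for any unit vector $\vc{e}$. This proves (ii).

Finally, if $\Div \bfphi < \frac12$, then all $d_i < 1$. The Schur complement formula gives
\[
\partial_t \theta \geq \frac{\det \mathbb{D}}{\det \Grad \bfphi} = \frac{\det \mathbb{H}}{d_1 \cdots d_N} \geq \det \mathbb{H} \geq F. \qedhere
\]
\end{proof}

The next lemma says that a non--negative pressure carried by a set of high density has small local mass, up to lower order terms. All functions and measures are extended by zero outside $R \times \Omega$.

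\begin{Lemma} \label{L2}
Let $K \geq 1$. Let $\sigma, \Pi, \alpha \geq 0$ and $\vc{j}$, $\vc{m}$, $\mathbb{G}$ be integrable in $R \times \Omega$, and let $s$, $\vc{f}$ be finite measures on $R \times \Omega$. Suppose that
\begin{equation} \label{P3}
\partial_t \sigma + \Div \vc{j} = s, \qquad \partial_t \vc{m} + \Grad \Pi = \Div \mathbb{G} + \vc{f}
\end{equation}
in the sense of distributions in $R \times \Omega$, and that, almost everywhere,
\begin{equation} \label{P4}
\sigma \leq \alpha, \qquad |\vc{j}|^2 + |\vc{m}|^2 \leq \sigma \alpha, \qquad \sigma \geq K \ \mbox{whenever} \ \Pi > 0.
\end{equation}

Then there are $\Gamma \geq 2$ and $\ell_0, c > 0$, depending only on $\Omega$, such that
\begin{equation} \label{P5}
\int_B \Pi \leq c K^{-1/n} \left( 1 + \frac{A}{\ell^n} \right) \int_{B^*} \Pi + c \left( A + \int_{B^*} |\mathbb{G}| + \ell \, |\vc{f}|(B^*) \right)
\end{equation}
for any ball $B = B(z_0, \ell)$ with $\ell \leq \ell_0$. Here $B^* = B(z_0, \Gamma \ell)$ and $A = \int_{B^*} \alpha + \ell \, |s|(B^*)$.
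\end{Lemma}

\begin{proof}
Note that (\ref{P4}) implies $|\vc{j}|, |\vc{m}| \leq \alpha$.

\Step{1}

Suppose that $B(z_0, 2\ell) \subset R \times \Omega$. We prove (\ref{P5}) with $B^* = B(z_0, 2\ell)$. By translation and dilation, we may take $z_0 = 0$, $\ell = 1$.

Put $\ep = K^{-1/n}$ and $\Lambda = \int_{B_2} \Pi$, which we may assume positive. Choose $F \in C^\infty_c(R^n)$, $F \geq 0$, with $\| KF - 1_{B_2} \Pi \|_{L^1} \leq \ep \Lambda$. Then $\int F \leq 2 \ep^n \Lambda$, and Lemma \ref{L1} provides $\theta$ and $\bfphi$. By (iii) and the last condition in (\ref{P4}),
\begin{equation} \label{P6}
\Pi \leq \sigma \partial_t \theta + 2 \Pi \, \Div \bfphi + |\Pi - KF| \quad \mbox{a.e. in} \ B_2,
\end{equation}
and all terms on the right are non--negative. By (ii) and (\ref{P4}),
\begin{equation} \label{P7}
\max \big\{ |\vc{j} \cdot \Grad \theta|, \ |\vc{m} \cdot \partial_t \bfphi| \big\} \leq \sqrt{\sigma \alpha \, \partial_t \theta} \leq \frac12 \sigma \partial_t \theta + \frac12 \alpha.
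\end{equation}

Fix $\zeta \in C^\infty_c(B_2)$ with $0 \leq \zeta \leq 1$ and $\zeta = 1$ on $B_1$, and set $X = \int \zeta \sigma \partial_t \theta$. We test the first equation in (\ref{P3}) by $\zeta \theta$. Using (i) and (\ref{P7}), we get
\[
X = - \int \zeta \, \vc{j} \cdot \Grad \theta - \int \theta (\sigma \partial_t \zeta + \vc{j} \cdot \Grad \zeta) - \int \zeta \theta \,{\rm d}s \leq \frac12 X + \frac12 A + c \ep \Lambda A.
\]
Thus $X \leq A + c \ep \Lambda A$. Testing the second equation by $\zeta \bfphi$ gives
\[
\begin{split}
\int \zeta \Pi \, \Div \bfphi &= - \int \Pi \, \bfphi \cdot \Grad \zeta - \int \vc{m} \cdot \partial_t (\zeta \bfphi) + \int \mathbb{G} : \Grad (\zeta \bfphi) - \int \zeta \bfphi \cdot {\rm d} \vc{f} \\
&\leq c \ep \Lambda + \frac12 X + c \left( A + \int_{B_2} |\mathbb{G}| + |\vc{f}|(B_2) \right).
\end{split}
\]
Multiplying (\ref{P6}) by $\zeta$ and integrating, we obtain (\ref{P5}). This settles the periodic case.

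\Step{2}

It remains to consider $z_0 = (t_0, x_0)$ with $|x_0 - y| < 2\ell$ for some $y \in \partial \Omega$. After a rigid motion, $y = 0$. In a ball around $0$ whose radius depends only on $\Omega$, the domain is given by
\[
d(x) \equiv x_N - g(x') > 0, \quad x = (x', x_N),
\]
where $g(0) = 0$ and $g$ has Lipschitz constant $L = L(\Omega)$. We take $\ell_0$ so small that the construction below stays inside this ball.

Put $\ell_1 = 3(1 + L) \ell$. Let $\xi(t, x')$ be a cut--off function with $0 \leq \xi \leq 1$ and $|\nabla \xi| \leq c/\ell$, equal to $1$ if $\max \{ |t - t_0|, |x'| \} \leq 3 \ell$ and to $0$ if this maximum exceeds $4 \ell$. Define
\[
\bfphi = \xi(t, x') \, \big( \min \{ d(x), 2 \ell_1 - d(x) \} \big)^+ \, \vc{e}_N.
\]
Then $|\bfphi| \leq c \ell$, $|\nabla_z \bfphi| \leq c$, and $\bfphi$ is supported in $B(z_0, (\Gamma - 2) \ell)$ for some $\Gamma = \Gamma(\Omega)$. It is a uniform limit of fields in $C^\infty_c(R \times \Omega; R^N)$ whose gradients converge boundedly a.e.: replace $(\cdot)^+$ by $(\cdot - \ep)^+$ and mollify. So $\bfphi$ is admissible in the second equation in (\ref{P3}).

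We have $\Div \bfphi = \xi$ for $0 < d < \ell_1$, in particular $\Div \bfphi = 1$ in $B \cap (R \times \Omega)$. Also, $\Div \bfphi = - \xi$ for $\ell_1 < d < 2 \ell_1$, and $\Div \bfphi = 0$ elsewhere. As $\Pi \geq 0$,
\[
\int_B \Pi \leq \int_S \Pi + c \left( A + \int_{B^*} |\mathbb{G}| + \ell \, |\vc{f}|(B^*) \right), \quad S = \{ \xi > 0, \ \ell_1 < d < 2 \ell_1 \}.
\]
The distance of $S$ from $R \times \partial \Omega$ is at least $3 \ell$. Hence $S$ can be covered by at most $c(\Omega)$ balls of radius $\ell$ whose doubles lie in $B^* \cap (R \times \Omega)$. Step 1 applies to each of them, and (\ref{P5}) follows.
\end{proof}

\section{Weak--strong uniqueness} \label{W}

We now prove Theorem \ref{T2}. Fix a time $\tau$ for which (\ref{D1}--\ref{D4}) and (\ref{R6}) hold. In Steps 1--3 we write $Y, Z, W, J$ for their values at $\tau$. Two parameters, $K \geq 1$ and $0 < \kappa < 1$, will be chosen in this order. In Steps 1 and 2 the constants $c$ depend on neither of them.

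\Step{1}

Choose $b \in C^1[0,\infty)$, $0 \leq b \leq 1$, with $b = 0$ on $[0, M_0]$ and $b = 1$ on $[M, \infty)$. In $(0,\tau) \times \Omega$ set
\[
\begin{gathered}
\sigma = \vr + K b(\vr), \quad \vc{j} = \sigma \vu, \quad \vc{m} = \vr \vw, \quad \Pi = h(\vr), \quad \alpha = \sigma (1 + |\vu|^2) + \vr |\vw|^2, \\
\mathbb{G} = \mathbb{S}(\Grad \vw) - (q(\vr) - q(r)) \mathbb{I} - \vr \vw \otimes \vu, \\
s_0 = K (b(\vr) - \vr b'(\vr)) \Div \vu, \quad \vc{f}_0 = - (\vr - r) \dot{\vU} - \vr \vw \cdot \Grad \vU,
\end{gathered}
\]
with the convention $(\vw \otimes \vu) : \Grad \bfphi = \vw \cdot (\vu \cdot \Grad \bfphi)$. These functions, as well as $e$ and $\Grad \vw$, are extended by zero for $t \notin [0,\tau]$. Since $h = 0$ on $[0,M]$, conditions (\ref{P4}) hold.

The first equation in (\ref{P3}) follows from (\ref{D1}) and (\ref{D3}). The second is obtained by subtracting (\ref{D1}), with $\varphi = \vU \cdot \bfphi$, from (\ref{D2}) and adding (\ref{R3}). With $\delta_{t=0}$, $\delta_{t=\tau}$ denoting Dirac masses in time, the sources are
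\[
s = s_0 + \sigma(0, \cdot) \delta_{t=0} - \sigma(\tau, \cdot) \delta_{t=\tau}, \qquad \vc{f} = \vc{f}_0 + \vc{m}(0, \cdot) \delta_{t=0} - \vc{m}(\tau, \cdot) \delta_{t=\tau}.
\]
By (\ref{R1}), which implies in particular $1_{\{ \vr > M_0 \}} \leq c \min \{ e, \sqrt{e} \}$,
\begin{equation} \label{W1}
\begin{gathered}
\sigma + |\vc{m}| + \alpha \leq c (1 + K e), \qquad |s_0| \leq c K (e + \sqrt{e} \, |\Grad \vw|), \\
|\mathbb{G}| + |\vc{f}_0| \leq c (1 + |\Grad \vw| + k^2 e).
\end{gathered}
\end{equation}
The first of these bounds also holds at $t = 0$ and $t = \tau$.

\Step{2}

Consider the non--negative measure
\[
\omega = K \big( e + \sqrt{e} \, |\Grad \vw| \big) + K \kappa \big( e(0, \cdot) \delta_{t=0} + e(\tau, \cdot) \delta_{t=\tau} \big)
\]
and the open set
\[
O = \big\{ z \ \big| \ \omega(B(z,\ell)) > |B(z,\ell)| \ \mbox{for some} \ \ell > 0 \big\}.
\]
The ambient space is $R^n$, or $R \times \Omega$ in the periodic case. The weak type maximal inequality and (\ref{R6}) give
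\begin{equation} \label{W2}
|O| \leq c K \big( \sqrt{ZY} + \kappa Y \big) \leq c K Y.
\end{equation}
By (\ref{R1}), $Ke > 1$ on $\{ \vr > M \}$ as soon as $K$ is large. The Lebesgue differentiation theorem then shows that $\Pi = 0$ a.e. outside $O$.

We take a Whitney covering of $O$, see \cite[Chapter I]{St}. It consists of balls $B^i = B(z_i, \ell_i)$ with $2 \Gamma \ell_i = {\rm dist}(z_i, O^c)$. They cover $O$, and the balls $B^{i*} = B(z_i, \Gamma \ell_i) \subset O$ overlap at most $c(n, \Gamma)$ times. Each $B^{i*}$ lies in a ball of radius $3 \Gamma \ell_i$ centered at a point outside $O$, whence
\begin{equation} \label{W3}
\omega(B^{i*}) \leq c \ell_i^n.
\end{equation}
By (\ref{W2}), there is $\delta(K, \kappa) > 0$ such that $\ell_i \leq \min \{ \kappa, \ell_0 \}$ for all $i$ if $Y \leq \delta(K, \kappa)$. We assume this from now on.

A time slice of $B^{i*}$ has $N$--dimensional measure at most $c \ell_i^{n-1}$. Thus (\ref{W1}), (\ref{W3}) and $\ell_i \leq \kappa$ yield
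\[
\int_{B^{i*}} \alpha + \ell_i \, |s|(B^{i*}) \leq c \big( \ell_i^n + \omega(B^{i*}) \big) \leq c \ell_i^n,
\]
\[
\int_{B^{i*}} |\mathbb{G}| + \ell_i \, |\vc{f}|(B^{i*}) \leq c \ell_i^n + c \int_{B^{i*}} \big( |\Grad \vw| + k^2 e \big).
\]
We apply Lemma \ref{L2} to each $B^i$ and sum over $i$, obtaining
\begin{equation} \label{W4}
J \leq c_2 K^{-1/n} J + c \big( |O| + \sqrt{|O| W} + Z \big),
\end{equation}
with $c_2$ independent of $K$ and $\kappa$.

\Step{3}

Fix $K$ as large as required in Step 2 and such that $c_2 K^{-1/n} \leq \frac12$. As $J$ is finite, the first term on the right of (\ref{W4}) can be absorbed. Using (\ref{W2}), we get
\[
J \leq c \big( Z + \sqrt{|O| Y} \big) \leq c \big( Z + Z^{1/4} Y^{3/4} + \sqrt{\kappa} \, Y \big),
\]
where $c$ is independent of $\kappa$. We insert this in (\ref{R7}), fix $\kappa$ small, and apply Young's inequality. With $\delta = \min \{ \delta_1, \delta(K, \kappa) \}$, the result is
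\begin{equation} \label{W5}
Y(\tau) \leq c Z(\tau) \quad \mbox{for a.a.} \ \tau \ \mbox{with} \ Y(\tau) \leq \delta.
\end{equation}

\Step{4}

Suppose that $Y(0) = \E(0) < \delta$, and let $\tau^* = \sup \{ \tau \leq T \ | \ Y(\tau) \leq \delta \}$. By (\ref{R6}) and (\ref{W5}),
\[
Z' = k^2 \E \leq c k^2 Z \quad \mbox{a.e. in} \ (0, \tau^*).
\]
Gronwall's lemma, (\ref{W5}) and the continuity of $Y$ give $Y(\tau^*) \leq c_3 \E(0)$. If moreover $c_3 \E(0) < \delta$, then $\tau^* = T$. Thus, for small $\mathcal{D}(0)$,
\[
\mathop{\rm ess\,sup}_{t \in (0,T)} \E(t) + W(T) + J(T) \leq c \, \E(0).
\]
Since $\E$ and $\mathcal{D}$ are comparable and $1_{\{ \vr > M \}} |p(\vr)| \leq h(\vr) + c e$, Theorem \ref{T2} follows, and with it Theorem \ref{T1}. \qed

\section{Concluding remarks}

If (\ref{M6}) holds, then $h(\vr) \leq c e$ and $J \leq c Z$, so Section \ref{P} is not needed. This case already includes the pressure laws of \cite{BJ}.

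We used only that $\mathbb{S}$ is linear and that $\intO{ \mathbb{S}(\Grad \vw) : \Grad \vw }$ controls $\| \Grad \vw \|^2_{L^2(\Omega)}$. The theorems therefore hold for coercive anisotropic viscosities as well. A driving force $\vr \vc{g}$ with $\| \vc{g} \|_{L^\infty(\Omega)} \in L^2(0,T)$ is included by replacing $\dot{\vU}$ with $\dot{\vU} - \vc{g}$.

We do not claim that global weak solutions exist for every law (\ref{M5}), and we do not know whether the lower bound on $p$, or its Lipschitz continuity near the range of $r$, can be dropped. The spatial $L^\infty$ norms in (\ref{D5}) reflect the fact that a general pressure law gives only $\vr \in L^1$. For isentropic laws, \cite{FJN} and \cite{FN} work with $L^q$ norms instead.

\end{document}
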